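\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{How many instants of constant flow\\ make a two-phase heat conductor radial?}
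\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body in $\RR^N$, $N\ge2$, is made of two materials. It starts at temperature $0$ and its boundary is held at temperature $1$. If the outer material is connected and the heat flux is constant along the boundary at all times, the body is known to consist of two concentric balls. We determine which sets of times force radial symmetry when no connectedness is assumed: they are exactly the infinite ones.

For any finite set of times, we construct non-radial conductors with analytic interfaces whose flux is constant at each of these times. For two times, a single convex core is enough, provided that its conductivity exceeds half that of the shell. These free boundary problems are ill-posed, and we solve them by continuing the flux along complex characteristics.

Conversely, we show that constant flux at infinitely many times implies radial symmetry, even if the times accumulate only at zero.
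\end{abstract}

\section{Introduction}

The subject of this paper is an overdetermined problem for the heat equation in a body made of two materials. We ask at how many times the flux through the boundary has to be uniform for the body to be radially symmetric.

The model for such questions is Serrin's theorem \cite{Se}: among smooth bounded domains, only balls have a torsion function with constant normal derivative. Alessandrini and Garofalo \cite{AG} proved a parabolic counterpart, in which the boundary flux depends on time only. This condition is called the \emph{constant flow property}, and Savo \cite{Sa} showed that in analytic Riemannian manifolds it characterizes isoparametric tubes. For a homogeneous conductor, Cavallina and Pinamonti \cite{CPi} recently obtained symmetry from constant flux along a sequence of times. On the other hand, non-spherical domains exist if one only asks that a linear combination of the fluxes at two times be constant \cite{TT}.

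With two materials, the elliptic and the parabolic problems behave differently. Serrin's problem has non-radial solutions \cite{CMS,CY1,CY2}, while constant flow at all times still implies symmetry \cite{CMS}; see also \cite{CPo} for multi-phase conductors. Our aim is to find where flexibility ends and rigidity begins.

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain and let $D$ be an open set with $\overline D\subset\Om$, both with $C^\infty$ boundary. Given positive numbers $\si_c\ne\si_s$, we put $\si=\si_c$ in $D$ and $\si=\si_s$ in $\Om\setminus D$. We call $(D,\Om)$ a \emph{two-phase conductor}. Neither the core $D$ nor the shell $\Om\setminus\overline D$ need be connected. The conductor is \emph{radial} if $\Om$ is a ball and $D$ is invariant under the rotations about its center. The temperature $u$ is the bounded solution of
\begin{equation}\label{heat}
u_t=\dv(\si\nabla u)\ \text{ in }\Om\times(0,\infty),\qquad
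u=1\ \text{ on }\pa\Om\times(0,\infty),\qquad
u=0\ \text{ on }\Om\times\{0\}.
\end{equation}
We say that $t>0$ is an \emph{instant of constant flow} if $\si_s\pa_\nu u(\cdot,t)$ is constant on $\pa\Om$, where $\nu$ is the outward normal. Our starting point is the following result of Cavallina, Magnanini and Sakaguchi.

\begin{known}[{\cite[Theorem 1.4]{CMS}}]\label{th:A}
Suppose that $\Om\setminus\overline D$ is connected. If every $t>0$ is an instant of constant flow, then $\Om$ and $D$ are concentric balls.
\end{known}

In \cite{CMS} less regularity is required, and the condition is imposed on just one component of $\pa\Om$. Our main result characterizes the sets of times that imply symmetry.

\begin{theorem}\label{th:main}
Let $T\subset(0,\infty)$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] every two-phase conductor for which all $t\in T$ are instants of constant flow is radial;
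\item[\rm(b)] $T$ is infinite.
\end{itemize}
\end{theorem}

The implication from (a) to (b) comes from the following family of counterexamples.

\begin{theorem}\label{th:finite}
Let $0<t_1<\dots<t_k$. There is a non-radial two-phase conductor, with real analytic boundaries, for which $t_1,\dots,t_k$ are instants of constant flow. Its core is a union of $k$ nested layers. The domain $\Om$ can be taken to be a ball. It can also be prescribed in an infinite-dimensional family of strictly convex domains other than balls.
\end{theorem}

The shell is disconnected in these examples. The next theorem shows that two instants are not enough even within the class of conductors of Theorem \ref{th:A}.

\begin{theorem}\label{th:two}
Suppose that $\si_c>\si_s/2$, and let $0<t_1<t_2$. There are strictly convex domains $D$ and $\Om$ with real analytic boundaries, neither of which is a ball, such that $t_1$ and $t_2$ are instants of constant flow for $(D,\Om)$.
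\end{theorem}

We do not know whether three instants force symmetry when the shell is connected, nor whether the restriction on $\si_c$ can be removed. The other half of Theorem \ref{th:main} reads as follows.

\begin{theorem}\label{th:infinite}
A two-phase conductor with infinitely many instants of constant flow is radial.
\end{theorem}

The main difficulty in Theorems \ref{th:finite} and \ref{th:two} is that all the conditions are imposed on $\pa\Om$, whereas some of the unknown surfaces lie inside $\Om$. A perturbation of degree $n$ of an interface of radius $r<1$ reaches the unit sphere damped by a factor of order $nr^n$. Hence the linearized problem is not invertible in H\"older spaces. This already affects \cite[Theorem 1.1]{CMS}, which is stated for all $C^{2,\alpha}$ domains near a ball, although the outer boundary of a solution must be analytic by \cite{KN}; we do not use that theorem. We work with solids of revolution and describe all the surfaces by holomorphic functions of one complex characteristic variable, on one fixed half-plane. The key point, Proposition \ref{prop:Psi}, is that the flux extends to the edge of the same region, with no loss of width.

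Several classical ideas enter the proofs. Continuation along complex characteristics goes back to Lewy \cite{Le}, and deriving analyticity from an auxiliary parameter is the device of \cite{An}. Theorem \ref{th:two} uses bifurcation at a zero of odd order, as in \cite{Kr}. The proof of Theorem \ref{th:infinite} starts from the boundary expansion of \cite{CMS}, and then combines an energy comparison in the spirit of the enclosure method \cite{IK} with an Agmon estimate \cite{Ag}.

\medskip
The plan of the paper is as follows. Section \ref{sec:prel} collects some facts on the Laplace transform, radial conductors and zonal harmonics. In Section \ref{sec:flux} we prove that the flux is an analytic function of the interfaces in suitable spaces. Theorem \ref{th:finite} is then obtained in Section \ref{sec:finite} from the implicit function theorem, and Theorem \ref{th:two} in Section \ref{sec:two} by bifurcation. Section \ref{sec:infinite}, which is independent of Sections \ref{sec:flux}--\ref{sec:two}, contains the proof of Theorem \ref{th:infinite}.

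\section{Preliminaries}\label{sec:prel}

By changing the unit of time, we assume from now on that $\si_s=1$. Dilating a conductor by a factor $L$ multiplies its instants of constant flow by $L^2$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The Laplace transform}

Let $\Sigma=\{\la\in\mathbb C:|\la|\ge1,\ |\arg\la|\le3\pi/4\}$. If $|g(\la)|\le Ce^{b|\la|}$ on $\pa\Sigma$ with $\sqrt2\,b<t$, we set
$$
\cI_t[g]=\frac1{2\pi i}\int_{\pa\Sigma}e^{\la t}g(\la)\,d\la,
$$
where the circular arc is run counterclockwise. Note that $\cI_t$ annihilates polynomials.

For $\la\in\Sigma$, let $w=w(x,\la)$ solve
\begin{equation}\label{eq:w}
\dv(\si\nabla w)=\la w\ \text{ in }\Om,\qquad w=1\ \text{ on }\pa\Om.
\end{equation}
This problem is uniformly coercive, since
\begin{equation}\label{coercive}
\Bigl|\int_\Om\si|\nabla v|^2+\la|v|^2\,dx\Bigr|\ge c\int_\Om|\nabla v|^2+|\la||v|^2\,dx .
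\end{equation}
We can apply the Sobolev estimates for transmission problems \cite[Chapter 4]{Mc} repeatedly, with $\la w$ as a source. They show that each derivative of $w$ is bounded, in each phase, by a power of $|\la|$. We have $u=\cI_t[w/\la]$, so the boundary flux is
$$
F(x,t):=\pa_\nu u(x,t)=\cI_t[\pa_\nu w(x,\cdot)/\la].
$$

\subsection{Radial conductors}

Let $\Om$ be the unit ball and let $\si$ be radial. For $n\ge0$, we denote by $Z_n(r,\la)$ the solution, regular at the origin, of
\begin{equation}\label{ode}
(r^{N-1}\si Z_n')'=\bigl[\la r^{N-1}+n(n+N-2)\si r^{N-3}\bigr]Z_n,\qquad Z_n(1,\la)=1 .
\end{equation}
Thus $w=Z_0$. The functions
$$
J_n=r^{N-1}\si Z_n',\qquad Y_n=r\si Z_n'/Z_n
$$
are continuous across the interfaces. For fixed $n$ and $1/2\le r\le1$, we have $|J_n|\le C|\la|$ on $\Sigma$. Moreover, $J_n$ depends continuously on the radii of the interfaces, even when some of them merge.

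\begin{lemma}\label{le:radial}
There are constants $c,C$, depending only on $N$ and $\si_c$, with the following property. Let $n\ge1$, and suppose that $|\arg\la|\le3\pi/4$ or $|\la|\le cn^2$. Then
\begin{equation}\label{Yn}
cn\le Y_n(r,0)\le Cn,\qquad |Y_n(r,\la)-Y_n(r,0)|\le C|\la|/n\qquad(0<r\le1).
\end{equation}
If $1/2\le r\le1$ and $b=n^{-2}+(1-r)/n$, then
\begin{equation}\label{Jn}
\Bigl|\frac{J_n(r,\la)}{J_n(r,0)}-1\Bigr|\le Cb|\la|\,e^{Cb|\la|}.
\end{equation}
\end{lemma}

\begin{proof}
A dilation reduces \eqref{Yn} to the case $r=1$. Let $P$ be a real spherical harmonic of degree $n$ with unit $L^2$ norm, and let $v_\la=Z_n(\cdot,\la)P$. The number $Y_n(1,0)$ is the least value of $\int\si|\nabla v|^2$ among functions equal to $P$ on the boundary, so it is comparable to $n$.

Functions of the form $Z(r)P$ satisfy $\int\si|\nabla v|^2\ge2cn^2\int|v|^2$. Hence $\|v_0\|_2^2\le C/n$, and the Dirichlet realization $\mathcal L$ of $-\dv\si\nabla$ is bounded below by $2cn^2$ on such functions. Since $v_\la=v_0-\la(\mathcal L+\la)^{-1}v_0$, we get $\|v_\la\|_2\le C\|v_0\|_2$. Green's formula gives $Y_n(1,\la)-Y_n(1,0)=\la\int v_\la v_0$, and \eqref{Yn} follows.

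Finally, \eqref{Jn} is a consequence of \eqref{Yn} and of the identity
$$
J_n(r,\la)=r^{N-2}\,Y_n(r,\la)\exp\Bigl(-\int_r^1\frac{Y_n(\varrho,\la)}{\varrho\,\si(\varrho)}\,d\varrho\Bigr).\qedhere
$$
\end{proof}

\subsection{Zonal harmonics}

We write $r=|x|$ and $x_1=r\cos\theta$. Functions that are invariant under the rotations about the $x_1$-axis and under $x\mapsto-x$ are regarded as even, $\pi$-periodic functions of $\theta$.

Let $P_n(\theta)$ be the zonal harmonic of degree $n$, normalized so that the coefficient of $e^{in\theta}$ is $1$. If $N=2$, then $P_n=2\cos n\theta$ for $n\ge1$. If $N\ge3$, then by \cite[(4.9.19)]{Sz}
\begin{equation}\label{gegenbauer}
P_n(\theta)=\sum_{j=0}^n\frac{g_jg_{n-j}}{g_n}\,e^{i(n-2j)\theta},\qquad
\text{where }\ \sum_{j\ge0}g_jz^j=(1-z)^{1-N/2}.
\end{equation}

Let $\cA$ be the Banach space of real sequences $x=(x_n)_{n=2,4,\dots}$ such that $\sum x_nz^n$ is bounded in the unit disc, with the supremum norm. Since $\|x\|_{\ell^2}\le\|x\|_\cA\le\|x\|_{\ell^1}$, multiplication by a sequence of size $O(1/n)$ is a compact operator from $\ell^2$ to $\cA$, and hence from $\cA$ to $\cA$.

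\begin{lemma}\label{le:zonal}
Let $b>0$ and $\iota\in\{0,1\}$. Let $h=\sum\hat h_ne^{in\theta}=\sum h_nP_n$ be real, even, $\pi$-periodic and smooth. Then $(n^\iota e^{bn}\hat h_n)\in\cA$ if and only if $(n^\iota e^{bn}h_n)\in\cA$. The two norms are equivalent, locally uniformly in $b$.
\end{lemma}

\begin{proof}
We may assume $N\ge3$. Call the two sequences $\hat x$ and $x$. By \eqref{gegenbauer},
$$
\hat x_n=\sum_{j\ge0}g_je^{-2bj}\,\frac{g_{n+j}}{g_{n+2j}}\Bigl(\frac n{n+2j}\Bigr)^\iota x_{n+2j}
=\sum_{j\ge0}g_je^{-2bj}\bigl[1+O(j/n)\bigr]x_{n+2j}.
$$
The shift $S:(x_n)\mapsto(x_{n+2})$ satisfies $\|S^j\|\le1+j$ on $\cA$. So the map $x\mapsto\hat x$ is the sum of the invertible operator $(I-e^{-2b}S)^{1-N/2}$ and a compact one. It is injective, because $\hat x=0$ means that $h$ is constant. Hence it is an isomorphism, and it depends continuously on $b$.
\end{proof}

\section{The flux as a function of the interfaces}\label{sec:flux}

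\subsection{The functional setting}

Let $\cF$ be the space of series $\phi(p)=\sum_{n=0,2,4,\dots}c_ne^{-np}$ with real coefficients that are holomorphic for $\re p>-1$ and have bounded derivative there. Its norm is $|c_0|+\sup|\phi'|$. Let $\cF_0$ be the subspace where $c_0=0$. Let $\cH$ be the space of bounded series of the same form with $c_0=0$, with the supremum norm on $\re p>-1$.

Fix radii $1=r_0>r_1>\dots>r_\ell$. For small $\phi=(\phi_0,\dots,\phi_\ell)\in\cF^{\ell+1}$, we define the surfaces
\begin{equation}\label{Gamma}
\Ga_j:\qquad\log r=\log r_j+\re\phi_j(\log r+i\theta),\qquad j=0,\dots,\ell .
\end{equation}
They are real analytic, strictly convex and symmetric about the origin. If $\phi_j\in\cF_0$ is not zero, then $\Ga_j$ is not a sphere.

We take $\pa\Om=\Ga_0$. The conductivity just inside $\Ga_j$ is $\ga_j$, where $\ga_j=1$ for even $j$ and $\ga_j=\si_c$ for odd $j$. This defines a two-phase conductor. We regard its flux as a function $F(p,t)$ of the variable $p=\log r+i\theta$ along $\Ga_0$.

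\begin{proposition}\label{prop:Psi}
Let $0<t_1<\dots<t_k$. There is $\de>0$, depending only on $N,\si_c,\ell$ and $t_1$, such that the following holds whenever $r_\ell>e^{-\de^2}$.

For small $\phi$, the flux $F(p,t_i)$ extends to a bounded holomorphic function $\sum_{n\in2\mathbb Z}F_n(t_i)e^{-np}$ on the strip $-1<\re p<1/2$. The formula
$$
\Psi_i(\phi)=\sum_{n\ge2}F_n(t_i)e^{-np}\qquad(i=1,\dots,k)
$$
defines a real analytic map $\Psi$ from a neighborhood of $0$ in $\cF^{\ell+1}$ to $\cH^k$. If $\Psi_i(\phi)=0$, then $t_i$ is an instant of constant flow.
\end{proposition}

The proof takes the rest of this section. We let $\phi$ have complex coefficients, and we show that the flux is holomorphic and bounded in a complex ball whose radius may depend on $\de$ and the $r_j$. It is convenient to add a fictitious interface $\Ga_{\ell+1}$, the sphere of radius $r_{\ell+1}=e^{-4\de^2}$, with $\phi_{\ell+1}=0$ and $\ga_{\ell+1}=\ga_\ell$.

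\subsection{Continuation by rotations}

We first extend the flux to a slightly narrower strip. The equation
$$
s=\log r_j+\tfrac12\bigl[\phi_j(s+i\theta)+\phi_j(s-i\theta)\bigr]
$$
has a solution $s=\log r_j+h_j(\theta)$ with $|h_j|\le C\|\phi\|$. It is holomorphic in $\phi$, and in $\theta$ for $|\im\theta|<1-\frac32\de^2$. Being even and periodic, $h_j$ is a holomorphic function of $\cos\theta$ in an ellipse.

\begin{lemma}\label{le:rotation}
For $\la\in\Sigma$, the traces $\pa_\nu w|_{\Ga_0}$ and $w|_{\Ga_{\ell+1}}$ extend holomorphically to small complex $\phi$ and to $|\im\theta|<1-2\de^2$. They are bounded there by a fixed power of $|\la|$.
\end{lemma}

\begin{proof}
Let $\eta_j(s)$, $0\le j\le\ell$, be cut-off functions with disjoint supports in $s>-3\de^2$, with $\eta_j=1$ near $\log r_j$. Given arbitrary small functions $h=(h_j)$ in $C^M(\mathbb S^{N-1})$, with $M$ large, we pull back \eqref{eq:w} by the map
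$$
e^s\omega\longmapsto\exp\Bigl(s+\sum_j\eta_j(s)h_j(\omega)\Bigr)\,\omega .
$$
We obtain a transmission problem with fixed spherical interfaces. Its coefficients are holomorphic in $h$ and its first derivatives, so we may let $h$ be complex. The bound \eqref{coercive} persists for small $h$, uniformly in $\la\in\Sigma$. Therefore the solution is holomorphic in $h$, and its $C^1$ norm in each layer is bounded by a power of $|\la|$. In particular, the values of the two traces at $\omega=e_1$ are holomorphic functions of $h$ with such bounds.

Let $R_\psi$ be the rotation by the angle $\psi$ in the $(x_1,x_2)$-plane. The traces for $h$ at $\theta=\psi$ equal the traces for $h\circ R_\psi$ at $e_1$. For our functions $h_j$, the composition $h_j\circ R_\psi$ is a holomorphic function of $\omega_1\cos\psi-\omega_2\sin\psi$. For complex $\psi$, this number lies in the ellipse $\{\cos\theta:|\im\theta|\le|\im\psi|\}$. Hence $h\circ R_\psi$ is small in $C^M$ and holomorphic in $(\phi,\psi)$ for $|\im\psi|<1-2\de^2$.
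\end{proof}

In terms of $p$, the function $\pa_\nu w|_{\Ga_0}$ is now defined for $-c_1<\re p<1/2$, where $c_1=1-3\de^2$. The function $w|_{\Ga_{\ell+1}}$ is already defined for $-1-2\de^2<\re p<1/2$. We shall use the second function to extend the first.

\subsection{The Cauchy problem in a layer}

Let $p=\log r+i\theta$ and $q=\log r-i\theta$ be independent variables. Between $\Ga_j$ and $\Ga_{j+1}$, equation \eqref{eq:w} becomes
\begin{equation}\label{pq}
4w_{pq}+(N-2)\bigl[(1+i\cot\theta)w_p+(1-i\cot\theta)w_q\bigr]=\la\ga_j^{-1}e^{p+q}w,\qquad\theta=\frac{p-q}{2i}.
\end{equation}
The surface $\Ga_j$ becomes the curve $p+q=2\log r_j+\phi_j(p)+\phi_j(q)$. For $-1<\re p<1/2$ this curve is a graph $q=Q_j(p)$, with
$$
Q_j=2\log r_j-p+O(\|\phi\|),\qquad Q_j'=-1+O(\|\phi\|).
$$
The transmission conditions say that $w$ and $\si(w_p-Q_j'w_q)$ do not jump across it.

We denote the Cauchy data on the inner side of $\Ga_j$ by
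$$
v_j=w,\qquad a_j=w_p,\qquad b_j=Q_j'w_q .
$$
They are functions of $p$ with $v_j'=a_j+b_j$. On $\Ga_0$ we have
\begin{equation}\label{f}
(v_0,a_0,b_0)=(1,f,-f),\qquad f=\tfrac12e^{(p+Q_0)/2}(-Q_0')^{1/2}\,\pa_\nu w .
\end{equation}

In the $j$-th layer we substitute $q=Q_j(p')$. Then $\Ga_j$ is the diagonal $p'=p$, and $\Ga_{j+1}$ is a graph
$$
p'=\pi_j(p)=p+2l_j+O(\|\phi\|),\qquad l_j=\log(r_j/r_{j+1})\in(0,4\de^2],\qquad|\pi_j'|\le2 .
$$
Put $A=w_p$ and $B=w_{p'}$. Equation \eqref{pq} reads $w_{pp'}=\Phi$, where $\Phi$ is a linear combination of $A$, $B$ and $\la w$. As long as $\theta$ stays away from $\pi\mathbb Z$, the coefficients are holomorphic and bounded in terms of $N$ and $\si_c$. The Cauchy problem is equivalent to the system
\begin{equation}\label{volterra}
\begin{aligned}
A(p,p')&=a_j(p)+\int_p^{p'}\Phi(p,\xi)\,d\xi,\\
B(p,p')&=b_j(p')-\int_p^{p'}\Phi(\xi,p')\,d\xi,\\
w(p,p')&=v_j(p')-\int_p^{p'}A(\xi,p')\,d\xi .
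\end{aligned}
\end{equation}
We integrate along segments, and we restrict $p'-p$ to the triangle $\{z:|\im z|\le\re z\le9\de^2\}$. This triangle contains $\pi_j(p)-p$. With $\kappa_j=\frac12(1+\ga_j/\ga_{j+1})$, the data on the next surface are
\begin{equation}\label{transfer}
v_{j+1}=w,\qquad a_{j+1}=\kappa_jA+(1-\kappa_j)\pi_j'B,\qquad b_{j+1}=(1-\kappa_j)A+\kappa_j\pi_j'B,
\end{equation}
where the right-hand sides are evaluated at $(p,\pi_j(p))$.

For $c\in\{c_1,1\}$ and $\La>0$, we introduce two strips and a weighted norm:
$$
S_c=\{-c<\re p<-1+3\de\},\qquad S_c'=\{-c<\re p<-1+2\de\},\qquad|g|_\La=\sup e^{\La(1+\re p)}|g| .
$$
Functions on these strips are understood to be holomorphic and $\pi i$-periodic.

\begin{lemma}\label{le:layers}
Let $\de$ be small in terms of $N,\si_c,\ell$. Let $\La\ge\max(|\la|,\La_0)$, where $\La_0$ depends on $\de$ and the radii. For any bounded $f$ on $S_c$, the problem \eqref{volterra}--\eqref{transfer} with data $(1,f,-f)$ is solvable in all the layers, and
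\begin{equation}\label{bottom}
v_{\ell+1}'=\kappa(f+Kf)+g_0\quad\text{in }S_c',\qquad\kappa=\kappa_0\cdots\kappa_\ell>0 .
\end{equation}
The linear operator $K$ and the function $g_0$ do not depend on $\La$ or $c$, and they satisfy
$$
|Kf|_{\La,S_c'}\le C\de^2|f|_{\La,S_c},\qquad|g_0|_{\La,S_c'}\le C\La e^{3\de\La}.
$$
The constant $C$ depends only on $N,\si_c,\ell$.
\end{lemma}

\begin{proof}
We solve \eqref{volterra} for $p$ and $p'$ in the strip $-c<\re p<-1+3\de-9j\de^2$. There $\im\theta$ is close to $1$, so the coefficients are bounded. For functions of $(p,p')$ we use the same weight, in the variable $p$. Put
$$
\mathcal N_j=|a_j|_\La+|b_j|_\La+\La|v_j|_\La,\qquad\mathcal Z=|A|_\La+|B|_\La+\La|w|_\La .
$$
Then $|\Phi|_\La\le C\mathcal Z$. The first integral in \eqref{volterra} runs over a length at most $13\de^2$. In the other two, integrating the weight gives a factor $2/\La$. Thus
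$$
|A-a_j|_\La\le C\de^2\mathcal Z,\qquad|B-b_j(p')|_\La\le C\mathcal Z/\La,\qquad\La|w|_\La\le\La|v_j|_\La+2|A|_\La .
$$
After we eliminate $w$ by the third equation, the system is a contraction. Its solution satisfies $\mathcal Z\le C\mathcal N_j$.

On $\Ga_{j+1}$ we have $\re(p'-p)\ge l_j$, and hence
$$
|B(p,\pi_j(p))|_\La\le C\bigl(e^{-\La l_j}+\La^{-1}\bigr)\mathcal N_j\le C\de^2\mathcal N_j
$$
for $\La\ge\La_0$. It follows from \eqref{transfer} that $\mathcal N_{j+1}\le C\mathcal N_j$ and $|a_{j+1}-\kappa_ja_j|_\La\le C\de^2\mathcal N_j$. Since $\kappa_\ell=1$, we also have $|b_{\ell+1}|_\La\le C\de^2\mathcal N_\ell$.

Each layer shortens the strip by $9\de^2$, so the last data are defined on $S_c'$ if $9(\ell+1)\de\le1$. We conclude by applying these bounds separately to the data $(0,f,-f)$ and $(1,0,0)$.
\end{proof}

We claim that \eqref{bottom} holds in $S_{c_1}'$ when $f$ is given by \eqref{f} and $v_{\ell+1}=w|_{\Ga_{\ell+1}}$, both extended by Lemma \ref{le:rotation}. Suppose first that $\phi$ is real. The same iteration solves \eqref{volterra}--\eqref{transfer} starting from the rectangle
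$$
-c_1<\re p<1/4,\qquad|\im p-\pi/2|<1/2,
$$
because $\cot\theta$ is bounded there too. The resulting domains contain the real points of the layers with $\theta$ near $\pi/2$. At those points the solution coincides with the true $w$, layer after layer, by uniqueness in the Cauchy problem for \eqref{eq:w}. The claim follows by analytic continuation in $p$. It extends to complex $\phi$, since both sides of \eqref{bottom} are holomorphic in $\phi$.

\subsection{Conclusion of the proof of Proposition \ref{prop:Psi}}

Fix $\la\in\Sigma$, and let $\La$ be the least even integer allowed in Lemma \ref{le:layers}. For $g=\sum g_ne^{-np}$, put $\Pi g=\sum_{n\ge\La}g_ne^{-np}$.

Suppose that $g$ is defined on a strip of width at least $\de$. Then $\Pi g$ extends to the half-plane on the right, and $g-\Pi g$ extends to the half-plane on the left. Both have weighted norm at most $C\de^{-1}|g|_\La$. Indeed, each part of the series of $e^{\La p}g$ is bounded by a geometric series on one side of the middle line of the strip, and on the other half of the strip it is the difference of two bounded functions.

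Write $f=f_++f_-$ with $f_+=\Pi f$. By \eqref{bottom},
\begin{equation}\label{fplus}
f_++\Pi Kf_+=\Pi\bigl[\kappa^{-1}(v_{\ell+1}'-g_0)-Kf_-\bigr].
\end{equation}
Let $\mathcal E_c$ be the range of $\Pi$, with the weighted norm on $S_c$. The operator $\Pi K$ has norm at most $C\de\le1/2$ both on $\mathcal E_{c_1}$ and on $\mathcal E_1$.

The functions $f_-$, $g_0$ and $v_{\ell+1}'$ all extend up to the line $\re p=-1$. So the right-hand side of \eqref{fplus} belongs to $\mathcal E_1$, with norm at most $C|\la|^Me^{3\de|\la|}$ for some $M$. Equation \eqref{fplus} therefore has a solution in $\mathcal E_1$, and by uniqueness in $\mathcal E_{c_1}$ this solution is $f_+$. In view of \eqref{f}, we have proved that
$$
|\pa_\nu w(p,\la)|\le C|\la|^Me^{3\de|\la|}\qquad\text{for }-1<\re p<1/2,
$$
uniformly for small complex $\phi$.

We now require $3\sqrt2\,\de<t_1$ and apply $\cI_{t_i}$. This shows that $F(\cdot,t_i)$ is holomorphic and uniformly bounded in the strip. Its Fourier coefficients are holomorphic in $\phi$ by Lemma \ref{le:rotation}. Hence $\Psi$ is holomorphic. For real $\phi$ the coefficients are real, because $F$ is real on $\Ga_0$ and even in $\theta$.

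Finally, suppose that $\Psi_i(\phi)=0$. Then $F(\cdot,t_i)$ is a holomorphic function of $z=e^p$ in the whole plane section of $\Om$, and it is real on the boundary. So it is constant. \qed

\section{Non-radial conductors for finitely many instants}\label{sec:finite}

\subsection{The derivative of $\Psi$}

Clearly $\Psi(0)=0$. To first order, the function $h_j$ that describes $\Ga_j$ is $\re\phi_j(\log r_j+i\theta)$. Write it as $\sum h_{j,n}P_n$. By Lemma \ref{le:zonal}, the map
$$
\phi_j\longmapsto(n\,r_j^ne^nh_{j,n})
$$
identifies $\cF_0$ with $\cA$. In the same way, consider a zonal function $\sum f_nP_n$ of $\theta=-ip$. We identify the part of its Fourier series that belongs to $\cH$ with $(e^nf_n)$. This identifies $\cH$ with $\cA$.

\begin{lemma}\label{le:derivative}
With these identifications, $\pa_{\phi_j}\Psi_i(0)$ is multiplication by $m_{n,j}(t_i)/(nr_j^n)$, where
\begin{equation}\label{mnj}
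\begin{aligned}
m_{n,0}(t)&=-\cI_t\bigl[J_0(1)\,(N-1+J_n(1))/\la\bigr],\\
m_{n,j}(t)&=r_j^{2-N}\bigl(\ga_{j-1}^{-1}-\ga_j^{-1}\bigr)\,\cI_t\bigl[J_0(r_j)J_n(r_j)/\la\bigr]\qquad(j\ge1).
\end{aligned}
\end{equation}
Moreover, there are constants $\omega_j\ne0$ such that, as $n\to\infty$,
\begin{equation}\label{high}
\frac{m_{n,j}(t_i)}{nr_j^n}=\omega_j\,d_j(t_i)+O(1/n),\qquad\text{where }\ d_j(t)=\cI_t[J_0(r_j)/\la].
\end{equation}
\end{lemma}

\begin{proof}
The unperturbed flux is constant, so the parametrization of $\Ga_0$ plays no role at first order. It suffices to move one surface $\Ga_j$ with normal speed $r_jP_n$. The shape derivative of $w$ is then $\dot Z(r)P_n$, where $\dot Z$ solves the equation in \eqref{ode} away from $r_j$; compare \cite[Lemma 2.1]{CMS}.

If $j=0$, then $\dot Z=-Z_0'(1)Z_n$. The derivative of the normal derivative is
$$
\dot Z'(1)+Z_0''(1)=\la-J_0(1)\,(N-1+J_n(1)).
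$$
The term $\la$ does not contribute, because $\cI_t[1]=0$.

If $j\ge1$, then $\dot Z(1)=0$. The jumps at $r_j$, outer value minus inner value, are $[\dot Z]=-r_j[Z_0']$ and $[\si\dot Z']=-r_j[\si Z_0'']=0$. The Wronskian $r^{N-1}\si(\dot Z'Z_n-\dot ZZ_n')$ vanishes for $r<r_j$ and is constant for $r>r_j$. Hence $\dot Z'(1)=r_j[Z_0']J_n(r_j)$. This proves \eqref{mnj}.

For $\la=0$, the function $Z_n$ is a combination of $r^n$ and $r^{2-N-n}$ in each layer. Matching these from the center outwards, we find that $J_n(r_j,0)/(nr_j^n)$ is a positive constant plus $O(1/n)$. Together with \eqref{Jn}, this gives \eqref{high}.
\end{proof}

Select $k$ of the indices $j$. By \eqref{high}, the derivative of $\Psi$ with respect to the corresponding $\phi_j\in\cF_0$ is a constant matrix plus a compact operator. Thus, if $\det(d_j(t_i))\ne0$, it is a Fredholm operator of index zero. It is an isomorphism if, in addition, $\det(m_{n,j}(t_i))\ne0$ for every even $n\ge2$.

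\subsection{The choice of the radii}

We take $\ell=2k$ and select the odd indices $j=1,3,\dots,2k-1$.

\begin{lemma}\label{le:radii}
There are radii $1>r_1>\dots>r_{2k}>e^{-\de^2}$ such that $\det(d_j(t_i))\ne0$ and $\det(m_{n,j}(t_i))\ne0$ for every even $n\ge2$.
\end{lemma}

\begin{proof}
Changing a radius amounts to adding a constant to $\phi_j$. So these countably many determinants are real analytic in the radii, which range over a connected open set. It is enough to show that none of them vanishes identically.

Let $r_{j+1}\to r_j$ for each odd $j$. The layers of conductivity $\si_c$ disappear, and in the limit
$$
Z_n=r^n\frac{E_n(\la r^2)}{E_n(\la)},\qquad E_n(z)=\sum_{l\ge0}\frac{z^l}{4^l\,l!\,(n+N/2)_l}.
$$
Therefore
\begin{equation}\label{series}
\cI_t[J_0(r)J_n(r)/\la]=\sum_{l\ge0}\beta_l\,r^{2l+n+2N-2}\,y^{(l)}(t),\qquad y(t)=\cI_t\Bigl[\frac1{E_0E_n}\Bigr],
\end{equation}
with all $\beta_l>0$. We claim that, for $t=t_1,\dots,t_k$, these $k$ functions of $r$ are linearly independent on every subinterval of $(0,1)$.

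A linear relation with real coefficients $c_i$ gives $\sum_ic_iy^{(l)}(t_i)=0$ for all $l$. Since $y$ is analytic, it follows that $\sum_ic_iy(t+t_i)=0$ for all $t>0$. The Laplace transform of $y(\cdot+t_i)$ differs from $e^{\la t_i}/(E_0E_n)$ by an entire function. Hence $\sum_ic_ie^{\la t_i}$ vanishes at all the zeros of $E_0$, which are real and infinite in number. A nontrivial sum of $k$ real exponentials has at most $k-1$ real zeros, so all the $c_i$ vanish.

Consequently, the limit of $\det(m_{n,j}(t_i))$ is nonzero for some choice of $r_1,r_3,\dots,r_{2k-1}$. The same argument applies to $\det(d_j(t_i))$, with $1/E_0$ in place of $1/(E_0E_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:finite}}

For the radii of Lemma \ref{le:radii}, the derivative of $\Psi$ with respect to $(\phi_1,\phi_3,\dots,\phi_{2k-1})$ is an isomorphism from $\cF_0^k$ to $\cH^k$. By the implicit function theorem, for all small $\phi_0,\phi_2,\dots,\phi_{2k}\in\cF_0$ there are small $\phi_1,\phi_3,\dots,\phi_{2k-1}\in\cF_0$ such that $\Psi(\phi)=0$.

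By Proposition \ref{prop:Psi}, $t_1,\dots,t_k$ are instants of constant flow for the resulting conductor. Its core consists of the $k$ layers between $\Ga_{2i-1}$ and $\Ga_{2i}$. If $\phi_0=0$ and $\phi_2\ne0$, then $\Om$ is a ball and $D$ is not radial. If $\phi_0\ne0$, then $\Om$ is a prescribed strictly convex domain that is not a ball. \qed

\section{Two instants and a connected shell}\label{sec:two}

Here we prove Theorem \ref{th:two}. We take $k=2$, $\ell=1$ and $r_1=R=e^{-a}$, and we use the thickness $a>0$ as a bifurcation parameter. Put $d=d_0$ and
$$
\alpha_n(t)=\cI_t\bigl[J_0(1)(N-1+J_n(1))/\la\bigr],\qquad\beta_n(t)=\cI_t\bigl[J_0(R)J_n(R)/\la\bigr].
$$
By \eqref{mnj}, $\det(m_{n,j}(t_i))$ is a nonzero multiple of
$$
\Delta_n(a)=\alpha_n(t_1)\beta_n(t_2)-\alpha_n(t_2)\beta_n(t_1).
$$
We look for a small value of $a$ at which one of the $\Delta_n$, $n=2,4,\dots$, changes sign and no other vanishes.

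All these quantities extend continuously to $a=0$, where the ball has conductivity $\si_c$ throughout. There $d(t)=2\si_c\sum_le^{-\mu_lt}$, where $\mu_1<\mu_2<\cdots$ are the radial Dirichlet eigenvalues. This function is strictly log-convex. Hence, for small $a$,
$$
W:=d(t_1)d'(t_2)-d(t_2)d'(t_1)\ge c>0 .
$$

\subsection{The low modes}

\begin{lemma}\label{le:low}
For all $L>0$ outside a countable set, if $t_1,t_2$ are replaced by $Lt_1,Lt_2$, then $\Delta_n(0)\ne0$ for every $n\ge2$.
\end{lemma}

\begin{proof}
Let $a=0$, and evaluate all the $J_n$ at $r=1$. Since $\alpha_n=(N-1)d+\beta_n$, the number $\Delta_n(0)$ vanishes if and only if $\beta_n/d$ takes the same value at the two times. If this happens for uncountably many $L$, then by analyticity $\beta_n/d$ is invariant under $t\mapsto t\,t_2/t_1$. We exclude this by showing that it has different limits at $0$ and at $\infty$.

As $Z_1$ is a multiple of $Z_0'$, we have $J_0J_1=\si_c\la-(N-1)\si_cJ_0$. Therefore
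$$
\beta_n+(N-1)\si_c\,d=\cI_t\bigl[J_0(J_n-J_1)/\la\bigr].
$$
The asymptotics of Bessel functions give $J_0=O(|\la|^{1/2})$ and $J_n-J_1=O(|\la|^{-1/2})$ on $\Sigma$. So the right-hand side stays bounded as $t\to0$, while $d\to\infty$. Its ratio to $d$ thus tends to $0$.

As $t\to\infty$, the pole at $-\mu_1$ dominates, and the same ratio tends to $(J_n-J_1)|_{\la=-\mu_1}$. This number is positive. Indeed, for $n\ge1$, $J_n|_{\la=-\mu_1}$ is the minimum of an energy that increases strictly with $n$.
\end{proof}

By a dilation, we may assume from now on that $\Delta_n(0)\ne0$ for all $n\ge2$. We then fix $\de$ as in Proposition \ref{prop:Psi}.

\subsection{The high modes}

Integrating \eqref{ode} with $n=0$ from $r=1$ to $r=R$, we find
$$
J_0(R)=A_1(\la)J_0(1)+\la A_2(\la),
$$
where $A_1$ and $A_2$ are entire functions. Their $l$-th Taylor coefficients are bounded by $(Ca^2)^l/l!$ and $Ca(Ca^2)^l/l!$, respectively. Moreover, $A_1(0)=1$ and
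$$
A_1'(0)=\int_R^1r^{N-1}\int_r^1\varrho^{1-N}d\varrho\,dr=\frac{a^2}2+O(a^3).
$$
It follows that $d_1=d+A_1'(0)\,d'+O(a^4)$ at $t_1$ and $t_2$. Hence
\begin{equation}\label{fredholm}
\det(d_j(t_i))=A_1'(0)\,W+O(a^4)\ne0\qquad\text{for small }a>0 .
\end{equation}

We use the abbreviations
$$
\ve=1/n,\qquad\tau=na,\qquad\rho=a+\ve,\qquad\vartheta=\min(1,\ve+\tau),
$$
and we define
$$
\mathsf j(\la)=\frac{J_n(R,\la)}{J_n(R,0)},\qquad
\mathsf q(\la)=\frac{N-1+J_n(1,\la)}{N-1+J_n(1,0)},\qquad
G=n^2\,(A_1\mathsf j-\mathsf q)'(0).
$$
Let $\tilde\alpha_n,\tilde\beta_n$ be $\alpha_n,\beta_n$ divided by the positive numbers $N-1+J_n(1,0)$ and $J_n(R,0)$. Let $\tilde\Delta_n$ be the corresponding determinant.

\begin{lemma}\label{le:expansion}
If $\rho$ is small, then $\tilde\alpha_n=d+O(\rho^2)$ and $\tilde\beta_n=d+O(\rho^2)$ at $t_1$ and $t_2$, and
\begin{equation}\label{expansion}
\tilde\Delta_n=\ve^2GW+O(\vartheta\rho^4).
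\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{le:radial}, the functions $\mathsf j$ and $\mathsf q$ are holomorphic and bounded by $Ce^{C\rho^2|\la|}$ on the union of $\Sigma$ and the disc $|\la|\le c\rho^{-2}$. On the same set,
\begin{equation}\label{difference}
|A_1\mathsf j-\mathsf q|\le C\vartheta\,e^{C\rho^2|\la|}.
\end{equation}
This needs proof only when $\tau\le1$. In that case $J_n(R,0)$ is comparable to $n$. Integrating \eqref{ode} over $(R,1)$ gives
$$
\Bigl|\frac{N-1+J_n(1,\la)}{J_n(R,0)}-\mathsf j(\la)\Bigr|\le C(\ve+\tau)\,e^{C\rho^2|\la|}.
$$
We use this at $\la$ and at $0$, together with $|A_1-1|\le C\tau e^{C\rho^2|\la|}$, and obtain \eqref{difference}.

Cauchy's estimates on the disc now give $|\ve^2G|\le C\vartheta\rho^2$ and, on $\Sigma$,
$$
|\mathsf q-1|\le C\rho^2|\la|\,e^{C\rho^2|\la|},\qquad
|A_1\mathsf j-\mathsf q-\ve^2G\la|\le C\vartheta\rho^4|\la|^2e^{C\rho^2|\la|}.
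$$
Likewise, $A_2\mathsf j$ differs from its linear Taylor polynomial by at most $Ca\rho^4|\la|^2e^{C\rho^2|\la|}$, and $a\le\vartheta$. Hence $\tilde\alpha_n=\cI_t[\mathsf qJ_0(1)/\la]=d+O(\rho^2)$, and
$$
\tilde\beta_n-\tilde\alpha_n=\cI_t\bigl[(A_1\mathsf j-\mathsf q)J_0(1)/\la\bigr]+\cI_t[A_2\mathsf j]=\ve^2G\,d'+O(\vartheta\rho^4).
$$
The lemma follows.
\end{proof}

\begin{lemma}\label{le:G}
The number $G$ is a smooth function of $(\ve,\tau)$ up to $\ve=0$, for bounded $\tau\ge0$. Moreover,
\begin{equation}\label{origin}
G(0,0)=0,\qquad\pa_\ve G(0,0)=\frac{N-1}{2\si_c^2},\qquad\pa_\tau G(0,0)=\frac{1-2\si_c}{2\si_c^2}.
\end{equation}
If $\si_c>1/2$, then $G(0,\cdot)$ has exactly one positive zero $\tau_*$, and this zero is simple.
\end{lemma}

\begin{proof}
Put $\mu=\ve^2\la$, $\xi=n\log(r/R)\in[0,\tau]$ and $y=\ve Y_n$. By \eqref{ode} in the shell, and by the power series of $Z_n$ in the core,
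$$
y_\xi=1+(N-2)\ve(1-y)+\mu e^{2\ve(\xi-\tau)}-y^2,\qquad
y(0)=\si_c+\frac{\mu e^{-2\ve\tau}}{2+N\ve}+O(\mu^2).
$$
In these terms,
$$
G=\ve^{-2}A_1'(0)+\pa_\mu\Bigl[\log y(0)-\int_0^\tau y\,d\xi-\log\bigl((N-1)\ve+y(\tau)\bigr)\Bigr]_{\mu=0}.
$$
This shows that $G$ is smooth. Setting $\tau=0$ gives the first two formulas in \eqref{origin}.

For $\ve=0$ the equation has constant coefficients. With $z=\sqrt{1+\mu}$, the expression in brackets equals
$$
-\log\Bigl(\cosh z\tau+\frac{z}{y(0)}\sinh z\tau\Bigr).
$$
Differentiating at $\mu=0$, we get
\begin{align*}
2(\si_c\cosh\tau+\sinh\tau)\,G(0,\tau)
&=(\si_c\tau^2-\tau)\cosh\tau+(\tau^2-\si_c\tau-1+\si_c^{-1})\sinh\tau\\
&=\sum_{j\ge0}\frac{4j^2-2+\si_c^{-1}}{(2j+1)!}\,\tau^{2j+1}+\si_c\sum_{j\ge2}\frac{2j-2}{(2j-1)!}\,\tau^{2j}.
\end{align*}
This gives the last formula in \eqref{origin}. If $\si_c>1/2$, the coefficient of $\tau$ is negative and all the others displayed are positive. So the series divided by $\tau$ increases strictly from a negative value to $+\infty$.
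\end{proof}

\begin{lemma}\label{le:crossing}
Let $\si_c>1/2$. There are arbitrarily small $a_*>0$ and arbitrarily large even $m$ such that $\Delta_m$ has a zero of odd order at $a_*$, while $\Delta_n(a_*)\ne0$ for all other even $n\ge2$.
\end{lemma}

\begin{proof}
We locate the zeros of $\Delta_n$ in $0<a\le a_0$ for $n\ge n_0$, where $a_0$ is small and $n_0$ is large.

By \eqref{Jn}, we have $|\ve^2G-A_1'(0)|\le C\ve\rho$. So there is a constant $\tau_2>\tau_*$ such that $\ve^2G\ge a^2/4$ for $\tau\ge\tau_2$. By \eqref{expansion}, there are no zeros in this range.

For $\tau\le\tau_2$, formula \eqref{expansion} reads
$$
n^2\tilde\Delta_n=G(\ve,\tau)\,W+O\bigl((\ve+\tau)\ve^2\bigr).
$$
By Lemma \ref{le:G}, the zero set of $G$ for small $\ve$ consists of two smooth curves,
$$
\tau=\tau_1(\ve)=\tau_*+O(\ve),\qquad\tau=\tau_0(\ve)=\frac{N-1}{2\si_c-1}\,\ve+O(\ve^2),
$$
and $\pa_\tau G\ne0$ on both. Hence all the zeros of $\Delta_n$ lie in the two intervals
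$$
I_n=\{|a-\ve\tau_1(\ve)|\le C\ve^3\},\qquad I_n'=\{|a-\ve\tau_0(\ve)|\le C\ve^4\}.
$$
Moreover, $\Delta_n$ has opposite signs at the ends of $I_n$. The centers of consecutive intervals $I_n$ are at distance comparable to $n^{-2}$. So these intervals are pairwise disjoint if $n_0$ is large.

For large $M$, consider the intervals $I_m$ with $m$ even and $M\le m\le2M$. There are at least $M/2-1$ of them, and they lie in $[c/M,C/M]$. An interval $I_n'$ can meet this range only if $n$ is comparable to $\sqrt M$. It then has length $O(M^{-2})$, so it meets a bounded number of the $I_m$. Thus only $O(\sqrt M)$ of the $I_m$ meet some $I_n'$, and we can choose one that meets none.

For the finitely many $n<n_0$, Lemma \ref{le:low} shows that $\Delta_n\ne0$ on $I_m$ if $M$ is large. So $\Delta_m$ is the only determinant that vanishes on $I_m$. It is analytic and changes sign there, so it has a zero of odd order.
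\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:two}}

Take $a_*<\de^2$ and $m$ as in Lemma \ref{le:crossing}. Let $\Psi(a,\phi)$, with $\phi\in\cF_0^2$, be the map of Proposition \ref{prop:Psi} for the radii $1$ and $e^{-a}$. It is analytic near $(a_*,0)$, and $\Psi(a,0)=0$.

By \eqref{fredholm}, the operator $L(a)=\pa_\phi\Psi(a,0)$ is Fredholm of index zero. By Lemma \ref{le:expansion}, both columns of the matrix $(m_{m,j}(t_i))$ are nonzero. So the kernel of $L(a_*)$ is spanned by a single vector $\phi^*$, and both components of $\phi^*$ are nonzero. On the modes $n\ne m$, the operator $L(a)$ is uniformly invertible for $a$ near $a_*$. Hence $\|L(a)^{-1}\|$ is comparable to $|\Delta_m(a)|^{-1}$ for $a\ne a_*$.

The Lyapunov--Schmidt reduction, with $\xi$ as the coordinate along $\phi^*$, turns $\Psi=0$ into one analytic equation
$$
\xi\,b(a,\xi)=0 .
$$
The number $b(a,0)$ is the Schur complement of the invertible block of $L(a)$. So $|b(a,0)|^{-1}$ is also comparable to $\|L(a)^{-1}\|$. Therefore $b(\cdot,0)$ vanishes at $a_*$ to the same odd order as $\Delta_m$, and it changes sign there.

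By the intermediate value theorem, for every small $\xi\ne0$ there is $a(\xi)$ with $b(a(\xi),\xi)=0$, and $a(\xi)\to a_*$ as $\xi\to0$. The corresponding solution is $\phi=\xi\phi^*+o(\xi)$. Both of its components are nonzero, so neither $\Ga_0$ nor $\Ga_1$ is a sphere. By Proposition \ref{prop:Psi}, the strictly convex domains bounded by these surfaces have the required properties. \qed

\section{The constant flow property at infinitely many instants}\label{sec:infinite}

In this section we prove Theorem \ref{th:infinite}. By the eigenfunction expansion of $u$, for $x,x'\in\pa\Om$ the difference $F(x,t)-F(x',t)$ is a Dirichlet series that converges for $t>0$. If its zeros accumulate at a positive time or at infinity, it vanishes identically. So in all cases there is a sequence of instants of constant flow that tends to $0$.

We write $\la=\zeta^2$, where $|\arg\zeta|\le3\pi/8$ and $|\zeta|\ge1$.

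\subsection{The outer boundary is a sphere}

Let $\varrho$ be the distance to $\pa\Om$, and let $H$ be the sum of the principal curvatures of $\pa\Om$, positive for a ball. As in \cite{CMS}, we construct an approximate solution $e^{-\zeta\varrho}\sum_{j\le M}A_j\zeta^{-j}$ of \eqref{eq:w} near $\pa\Om$ by solving transport equations. On $\pa\Om$ we have $A_0=1$, $\pa_\nu A_0=-H/2$, and $A_j=0$ for $j\ge1$.

After a cut-off, the error in the equation is smaller than any prescribed power of $1/|\zeta|$, in any fixed Sobolev norm, provided $M$ is large. By \eqref{coercive} and boundary regularity,
$$
\pa_\nu w=\zeta-H/2+O(1/|\zeta|).
$$
Inverting along the contour $t^{-1}\pa\Sigma$, we obtain
$$
F(x,t)=(\pi t)^{-1/2}-H(x)/2+O(\sqrt t)\qquad\text{as }t\to0 .
$$
Hence $H$ is constant on $\pa\Om$. By Aleksandrov's theorem \cite{Al}, a compact connected embedded hypersurface of constant mean curvature is a sphere. On an inner boundary sphere $H$ would be negative, so $\Om$ is a ball. We may assume that it is the unit ball.

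\subsection{A radial conductor for comparison}

Let $r_*<1$ be the infimum of the radii $r$ such that $\si$ is radial on $\{|x|>r\}$. Suppose, by contradiction, that $r_*>0$. Let $\si^*$ be equal to $\si$ for $|x|>r_*$, and equal to the constant $\si(r_*+0)$ for $|x|\le r_*$. We denote by $w^*$ and $F^*$ the corresponding radial solution and flux.

Let $D^*$ be the closure of the phase $\{\si\ne\si^*\}$ in the ball $|x|<r_*$. Since there are only two materials, $\si-\si^*$ is a nonzero constant almost everywhere on $D^*$.

By the definition of $r_*$, the set $D^*$ touches the sphere $|x|=r_*$. It does not contain this sphere. Otherwise the sphere would be a component of $\pa D$, and $\si$ would be radial slightly further in.

We introduce
$$
\tau(r)=\int_r^1\frac{d\varrho}{\sqrt{\si^*(\varrho)}},\qquad\tau_*=\tau(r_*),\qquad
I(\xi)=\int_{D^*}e^{-2\xi(\tau(|x|)-\tau_*)}\,dx .
$$
The function $I$ is decreasing. Since $D^*$ contains a ball tangent to the sphere $|x|=r_*$, we have, for large $\xi$,
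\begin{equation}\label{I}
I(\xi)\ge c\,\xi^{-N},\qquad I(\xi-\xi^{3/4})\le CI(\xi).
\end{equation}
For the second inequality, note that the region where $\tau-\tau_*>\xi^{-3/4}$ contributes $O(e^{-\xi^{1/4}})$, while elsewhere the two integrands are comparable.

In each layer, $w^*$ is a combination of Bessel functions. Their asymptotics show that, for large $|\zeta|$, $|\nabla w^*|$ is comparable to $|\zeta|e^{-\tau(r)\re\zeta}$ when $r_*/2\le r\le r_*$. For $r\le r_*/2$ it is at most $C|\zeta|e^{-\tau(r_*/2)\re\zeta}$. Hence
\begin{equation}\label{E}
\mathcal E(\zeta):=\int_{D^*}|\nabla w^*|^2dx\quad\text{is comparable to}\quad|\zeta|^2e^{-2\tau_*\re\zeta}\,I(\re\zeta).
\end{equation}
The difference $v=w-w^*\in H^1_0(\Om)$ satisfies
\begin{equation}\label{v}
\int_\Om\si\nabla v\cdot\nabla\psi+\zeta^2v\psi\,dx=-\int_{D^*}(\si-\si^*)\nabla w^*\cdot\nabla\psi\,dx\qquad\text{for }\psi\in H_0^1(\Om).
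\end{equation}

\subsection{A lower bound for the total flux}

\begin{lemma}\label{le:lower}
For all small $t>0$,
$$
\Bigl|\int_{\pa\Om}(F-F^*)(x,t)\,dS\Bigr|\ge c\,t^Ne^{-\tau_*^2/t}.
$$
\end{lemma}

\begin{proof}
By Green's formula,
$$
\mathcal G(\zeta):=\int_{\pa\Om}\pa_\nu v\,dS=\int_{D^*}(\si-\si^*)\nabla w\cdot\nabla w^*\,dx .
$$
By \eqref{v} and \eqref{coercive}, we have $\|\nabla v\|_2^2\le C\mathcal E$, and so $|\mathcal G|\le C\mathcal E$.

For real $\zeta$ we also have $|\mathcal G|\ge c\,\mathcal E$. Indeed, $\mathcal G$ is then the difference of the two minimal energies. If $\si\le\si^*$, comparison with $w^*$ gives $\mathcal G\le\int(\si-\si^*)|\nabla w^*|^2$. If $\si\ge\si^*$, then
$$
\mathcal G\ge\int_{D^*}(\si-\si^*)|\nabla w^*+\nabla v|^2+\si^*|\nabla v|^2\,dx\ge c\,\mathcal E .
$$

Put $g(\zeta)=e^{2\tau_*\zeta}\mathcal G(\zeta)/\zeta$ and $\zeta_0=\tau_*/t$. Then
\begin{equation}\label{saddle}
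\int_{\pa\Om}(F-F^*)\,dS=\frac{e^{-\tau_*^2/t}}{\pi i}\int e^{t(\zeta-\zeta_0)^2}g(\zeta)\,d\zeta .
\end{equation}
As the contour we take the segment $\re\zeta=\zeta_0$ of the sector, continued by the two boundary rays.

By \eqref{I} and \eqref{E}, we have $|g(\zeta_0)|\ge c\,\zeta_0^{1-N}$. Also, $|g|\le C|g(\zeta_0)|$ on the segment and on the disc $|\zeta-\zeta_0|\le\zeta_0^{3/4}$. Cauchy's estimate then gives
$$
g(\zeta_0+iy/\sqrt t)/g(\zeta_0)\to1\qquad\text{as }t\to0,\text{ for each real }y .
$$
On the rays, $\re(\zeta-\zeta_0)^2\le-4(\re\zeta)^2$, so their contribution is negligible. By dominated convergence, \eqref{saddle} equals
$$
(\pi t)^{-1/2}\,g(\zeta_0)\,e^{-\tau_*^2/t}\,(1+o(1)),
$$
and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:infinite}}

Choose $x_0\in\pa\Om$ such that $r_*x_0\notin D^*$. Consider the metric $|dx|/\sqrt{\si^*}$ in $\overline\Om$. The distance from $x_0$ to $D^*$ in this metric is strictly larger than $\tau_*$. Indeed, a path from $x_0$ to $D^*$ must either go a definite amount below the radius $r_*$ or turn through a definite angle.

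Let $\varphi$ be $(1-\eta')$ times the distance to $D^*$. For small $\eta,\eta'>0$, we have $\varphi\ge\tau_*+2\eta$ in a neighborhood $\mathcal U$ of $x_0$. Moreover, $\varphi=0$ on $D^*$, and $\si|\nabla\varphi|^2\le(1-\eta')^2$ almost everywhere.

Put $\xi=\re\zeta$. We take $\psi=\bar\zeta\,e^{2\xi\varphi}\,\bar v$ in \eqref{v} and keep the real part. This gives
$$
\eta'\xi\int_\Om e^{2\xi\varphi}\bigl(\si|\nabla v|^2+|\zeta|^2|v|^2\bigr)dx\le C|\zeta|\int_{D^*}|\nabla w^*||\nabla v|\,dx\le C|\zeta|\,\mathcal E .
$$
Let $\chi\ge0$ be a smooth function supported in $\mathcal U$, with $\chi(x_0)>0$. By the last inequality and \eqref{E},
$$
\Bigl|\int_{\pa\Om}\chi\,\pa_\nu v\,dS\Bigr|=\Bigl|\int_\Om\si\nabla v\cdot\nabla\chi+\zeta^2v\chi\,dx\Bigr|\le C|\zeta|^2e^{-2(\tau_*+\eta)\xi}.
$$
We invert along the contour used in \eqref{saddle}, on which $\xi\ge\tau_*/t$, and obtain
$$
\Bigl|\int_{\pa\Om}\chi\,(F-F^*)(x,t)\,dS\Bigr|\le Ct^{-2}\,e^{-(\tau_*^2+2\eta\tau_*)/t}.
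$$

At an instant of constant flow, $F-F^*$ is constant on $\pa\Om$. The last integral is then a fixed positive multiple of the one in Lemma \ref{le:lower}. The two bounds are incompatible along a sequence of such instants tending to $0$. Hence $r_*=0$, and the conductor is radial. \qed

\medskip
Theorem \ref{th:main} follows from Theorems \ref{th:finite} and \ref{th:infinite}.

\end{document}
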